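# Echelon standard bases by Gaussian elimination, and Gabrielov's example

Claude

*Autonomous unpublished manuscript*

*Abstract:* We give a short proof of the theorem of Alonso, Castro-Jiménez, Hauser and Koutschan on the construction of standard bases for echelons of power series. It rests on one Gaussian elimination and also bounds the number of rounds of their algorithm. Their standard basis for Gabrielov's example, and the growth of its coefficients, follow from Hermite's integral and a dimension count.

## Introduction

In 1971 Gabrielov, building on an example of Osgood [Os], answered a question of Grothendieck by exhibiting analytic functions with a formal relation and no analytic one [Gb]. His construction also shows that Artin approximation fails for linear analytic equations when each unknown may involve only an initial segment of the variables. See [Ro] for a survey.

Alonso, Castro-Jiménez, Hauser and Koutschan studied this failure by means of *echelons*, which are sums of modules over nested power series rings [ACHK]. Their main general result, Theorem 2 below, says that a variant of Buchberger's algorithm finds every initial monomial of an echelon in finite time, although there may be no finite standard basis. Their proof adapts that of Buchberger's criterion. It decomposes relations between initial terms into two-term relations, with coefficients in the correct subrings. It then uses these to rewrite a power series presentation until no initial cancellation is left. We know of no other proof in the literature.

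The proof in this note needs neither generators for the relations nor the rewriting of presentations. We observe that the monomial multiples of the series produced by the algorithm are stable under the row operation of Gaussian elimination. The theorem then follows because a finite family of vectors can be put in triangular form.

The link between Gröbner bases and Gaussian elimination is classical. See Lazard [La] and Buchberger [Bu] for the triangularization of Macaulay matrices, and Gebauer–Möller [GM] and Mora [Mo] for Buchberger's algorithm as a construction of linear bases. The identity for S-series that we use is also standard [CLO, Ch. 2, §6]. Our point is that this identity respects the restrictions on the variables, and that triangularization can then serve as the whole correctness proof.

We also reprove the division theorem of [ACHK] and the description given there of Gabrielov's example. Neither is used for Theorem 2, and no result of [ACHK] is assumed.

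## Gabrielov's example

Put $f=1$, $g=x(e^z-1)$, $h=yz-x$ and
$$I=\mathbb C\{x,y\}f+\mathbb C\{x,y\}g+\mathbb C\{x,y,z\}h .$$
Define $\widehat I$ likewise with formal coefficients. Gabrielov's result is that $I\subsetneq\widehat I\cap\mathbb C\{x,y,z\}$.

Let $\sigma$ be the substitution $x\mapsto yz$. Since $h,y,z$ are coordinates, $h$ generates the kernel of $\sigma$, for formal as well as for convergent series. The convergent series
$$E_0=\sum_{i\ge1}\sum_{j\ge0}\frac{i!}{(i+j)!}\,x^iz^{j+1}$$
has the same image under $\sigma$ as
$$\Big(\sum_{i\ge1}i!\,y^{i-1}\Big)g-\sum_{0<m<i}\frac{i!}{m!}\,x^{m+1}y^{i-m-1}.$$
Hence $E_0\in\widehat I$. The coefficient of $g$ diverges, and the sum defining $\widehat I$ is direct (see Theorem 3). So $E_0\notin I$.

This short argument is Gabrielov's; compare the exposition in [BCR]. What [ACHK] adds is an explanation of the divergence through a standard basis of $I$. We return to it after the general theory.

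## Echelons

Let $K$ be a field and $R_s=K[[x_1,\dots,x_s]]$ for $0\le s\le n$. Let $F$ be a finite set of nonzero series $f_1,\dots,f_k\in R_n$, each carrying an integer $s_i\in\{0,\dots,n\}$, its *assigned scope*. A series may be listed with several scopes. The *echelon* generated by $F$ is
$$I=R_{s_1}f_1+\dots+R_{s_k}f_k .$$
An element $f\in I$ may be assigned the scope $s$ whenever $R_sf\subset I$.

Fix a monomial order, that is, a total order on the monomials which is compatible with multiplication and has least element $1$. It is a well-order by Dickson's lemma. It satisfies *condition* (#) if every monomial has only finitely many predecessors.

For $f\ne0$, let $\operatorname{in}(f)$ be the least monomial of $f$ and $\operatorname{lc}(f)$ its coefficient. Their product is the *initial term*. We regard $\operatorname{in}(0)$ as larger than every monomial. The *initial echelon* $\operatorname{in}(I)$ consists of the series all of whose monomials are initial monomials of elements of $I$.

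A set of series with scopes *covers* a monomial $\mu$ if $\mu\in R_s\cdot\operatorname{in}(f)$ for some member $f$ of scope $s$. An *echelon standard basis* is a possibly infinite set of elements of $I$, with assigned scopes, which covers all monomials of $\operatorname{in}(I)$.

**Theorem 1.** (Division) *For any monomial order, every $f\in R_n$ can be written as $f=\sum a_if_i+b$, where $a_i\in R_{s_i}$, no monomial of $b$ is covered by $F$, and*
$$\operatorname{in}(f-b)=\min_i\operatorname{in}(a_if_i).$$

*Remark.* The proof is the usual Grauert–Hironaka–Galligo division, see [Gal], carried out one coefficient at a time.

*Proof.* For each covered monomial $\mu$, choose one index $i$ and a monomial $m\in R_{s_i}$ with $\mu=m\operatorname{in}(f_i)$, and put $u_\mu=mf_i/\operatorname{lc}(f_i)$. For the other monomials put $u_\mu=\mu$. Then $u_\mu$ has initial term $\mu$. A monomial $\nu$ has finitely many divisors, so it occurs in only finitely many $u_\mu$. Writing $[\nu]$ for the coefficient of $\nu$, we can therefore define
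$$c_\nu=[\nu]f-\sum_{\mu<\nu}c_\mu\,[\nu]u_\mu$$
by recursion along the well-order. This says that $f=\sum c_\mu u_\mu$, and collecting terms gives the $a_i$ and $b$. The nonzero $a_if_i$ have distinct initial monomials, because each covered $\mu$ was given a single index. The last assertion follows. ∎

**Theorem 2.** (Echelon standard bases) *Assume* (#). *There is an algorithm which produces finite sets $F=F_0\subset F_1\subset\cdots$ of elements of $I$ with assigned scopes, such that every monomial $x^\alpha$ of $\operatorname{in}(I)$ is covered by some $F_r$. One can take for $r$ the number of monomials of $\operatorname{in}(I)$ smaller than $x^\alpha$.*

*Remarks.* (a) This is [ACHK, Thm. 2], and we prove it for the same algorithm with the same scopes. The bound on $r$ is not stated there.

(b) The proof applies unchanged to echelons of convergent series.

*Proof.* **The algorithm.** Let $f,f'$ have scopes $s,s'$. Let $m,m'$ be the unique coprime monomials with $m\operatorname{in}(f)=m'\operatorname{in}(f')$, and put
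$$S(f,f')=\frac{mf}{\operatorname{lc}(f)}-\frac{m'f'}{\operatorname{lc}(f')}.$$
Call the pair *admissible* if $m\in R_s$ and $m'\in R_{s'}$. To obtain $F_{r+1}$, add to $F_r$ the nonzero S-series of all its admissible pairs, each with scope $\min(s,s')$. This scope is legitimate, since $R_{\min(s,s')}S(f,f')\subset R_sf+R_{s'}f'\subset I$.

**One row operation.** Let $G_r\subset I$ be the set of products $c\mu f$, where $c\in K$, $f\in F_r$ has scope $s$, and $\mu$ is a monomial in $R_s$. We must find an element of $G_r$ with initial monomial $x^\alpha$. We claim:

$(*)$ *If nonzero $u,v\in G_j$ have the same initial term, then $u-v\in G_{j+1}$.*

Write $u=c\mu f$ and $v=c'\mu'f'$ as above, and let $d=\gcd(\mu,\mu')$. Then $\mu=dm$ and $\mu'=dm'$, so
$$u-v=\operatorname{lc}(u)\cdot d\cdot S(f,f').$$
A monomial dividing a monomial of $R_s$ lies in $R_s$. Hence the pair is admissible and $d\in R_s\cap R_{s'}=R_{\min(s,s')}$. This proves $(*)$.

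**Elimination.** Let $x^\alpha=\operatorname{in}(w)$, where $w=\sum a_if_i$ with $a_i\in R_{s_i}$. Deleting from the $a_i$ all monomials larger than $x^\alpha$ does not change $\operatorname{in}(w)$. By (#), we may thus assume that $w$ lies in the $K$-span of a finite set $U_0\subset G_0\setminus\{0\}$.

Given a nonempty finite set $U_j\subset G_j\setminus\{0\}$, remove from it an element $p_j$ with least initial monomial. From each remaining element with that initial monomial, subtract the scalar multiple of $p_j$ which cancels its initial term. Discard zeros and call the result $U_{j+1}$. By $(*)$, it is contained in $G_{j+1}$.

The sets $U_j$ decrease in size, so the process stops. The pivots $p_j\in G_j$ span the same space as $U_0$, and
$$\operatorname{in}(p_0)<\operatorname{in}(p_1)<\cdots .$$
Write $w$ as a linear combination of the pivots, and let $p_j$ be the first one which occurs. Then $x^\alpha=\operatorname{in}(p_j)$. The earlier pivots give $j$ smaller monomials of $\operatorname{in}(I)$, so $j\le r$ and $p_j\in G_r$. ∎

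## Pseudo-code for Theorem 2

The elimination occurs only in the proof. The algorithm itself is the following loop.

```
INPUT:  F with scopes, an order satisfying (#), a monomial x^α of in(I)
OUTPUT: an enlargement of F covering x^α

while F does not cover x^α do
    N := the nonzero S(f,f') for admissible pairs f,f' in F,
         each with scope min(s,s')
    F := F ∪ N
return F
```

Monomials larger than $x^\alpha$ never contribute to monomials $\le x^\alpha$. So only finitely many coefficients of the $f_i$ are needed to find the covering element, expressed as a polynomial combination of the $f_i$.

## Analysis of Gabrielov's example

Let $f,g,h,I,\widehat I$ and $\sigma$ again be as in the section on Gabrielov's example. Take any monomial order with $yz<x$, for instance the lexicographic order used in [ACHK]. Degrees and homogeneity of series refer to $x,y$ only. For $k\ge1$ put
$$\varphi_k(t)=\frac{t^{k-1}(1-t)^{k-1}}{(2k-2)!},\qquad g_k=x^kz^k\int_0^1\varphi_k(t)\,e^{tz}\,dt,\qquad q_k=\int_0^1\varphi_k(t)\,dt .$$
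The integral in $g_k$ is Hermite's formula for the remainder of the diagonal Padé approximation of $e^z$ [He]. We have $g_1=g$. The initial term of $g_k$ is $q_kx^kz^k$, and $0<q_k\le 1/(2k-2)!$.

**Theorem 3.** (i) *One has $g_k=a_kf+b_kg+c_kh$, with $a_k,b_k\in\mathbb C[x,y]$ and $c_k\in\mathbb C\{x,y,z\}$ homogeneous of degrees $k$, $k-1$, $k-1$. For $k\ge2$ they contain $x^2y^{k-2}$, $y^{k-1}$, $xy^{k-2}$, respectively, with coefficient $\pm1$.*

(ii) *The sums defining $I$ and $\widehat I$ are direct. The series $f,g_1,g_2,\dots$ with scope $x,y$, together with $h$ with scope $x,y,z$, form a standard basis of both.*

(iii) *The series $E=\sum_{k\ge2}g_k/q_k$ converges and lies in $\widehat I$. All three coefficients of its presentation $E=af+bg+ch$ diverge. In particular, $E\notin I$.*

*Remark.* By Euler's beta integral, the coefficient of $x^kz^i$ in $g_k$ is
$$\frac{(k-1)!\,(i-1)!}{(2k-2)!\,(i-k)!\,(i+k-1)!}\qquad(i\ge k).$$
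So these are exactly the series $g_k$ of [ACHK], and $q_k/q_{k+1}=4(2k-1)(2k+1)$.

*Proof.* If $a,b$ are forms in $x,y$ of degrees $k$ and $k-1$, then
$$\sigma(af+bg)=y^k\big(P+z(e^z-1)Q\big),\qquad P=a(z,1),\quad Q=b(z,1).$$
Here $P$ and $Q$ range over all polynomials with $\deg P\le k$ and $\deg Q<k$. For $k\ge0$, let $W_k\subset\mathbb C[[z]]$ be the space of the resulting series $P+z(e^z-1)Q$. Its dimension is at most $2k+1$.

(i) The derivatives of $\varphi_k$ of order less than $k-1$ vanish at $0$ and $1$. Integration by parts therefore gives
$$\sigma(g_k)=y^kz\sum_{j=k-1}^{2k-2}(-1)^j\big(\varphi_k^{(j)}(1)\,e^z-\varphi_k^{(j)}(0)\big)z^{2k-2-j}.$$
This has the form above, with $Q(0)=\varphi_k^{(2k-2)}=(-1)^{k-1}$. We obtain forms $a_k,b_k$ such that $h$ divides $g_k-a_kf-b_kg$, and $b_k(0,y)=(-y)^{k-1}$. Let $c_k$ be the quotient.

For $k\ge2$, the series $\sigma(g_k)$ is divisible by $z^4$, so $P=(-1)^kz^2+O(z^3)$. This gives the stated term of $a_k$. Setting $z=0$ gives $a_k=x\,c_k(x,y,0)$, and hence the stated term of $c_k$.

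(ii) The space $W_k$ contains $1,z,\dots,z^k$. By (i) it also contains $y^{-k}\sigma(x^{k-j}g_j)$ for $1\le j\le k$, and this series has order $k+j$. These $2k+1$ elements have orders $0,\dots,2k$, so they form a basis. It follows that $(P,Q)\mapsto P+z(e^z-1)Q$ is injective, and that no nonzero element of $W_k$ has order greater than $2k$.

Apply $\sigma$ to a relation $af+bg+ch=0$ with $a,b\in\mathbb C[[x,y]]$. Injectivity in each degree gives $a=b=0$, and then $c=0$. Thus the sums are direct.

The only monomials not covered by $f$, $h$ and the $g_j$ are the $x^kz^j$ with $j>k$. Suppose that $w\in\widehat I$ has initial monomial $x^kz^j$. Since $f,g,h$ are homogeneous, we may assume that $w$ is homogeneous of degree $k$. If $i+l\le k+j$, then
$$x^iy^{k-i}z^l\le x^i(yz)^{k-i}z^j\le x^kz^j .$$
So $x^kz^j$ is the only monomial $x^iy^{k-i}z^l$ of $w$ with $i+l\le k+j$. Hence $y^{-k}\sigma(w)\in W_k$ has order exactly $k+j$, which forces $j\le k$.

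(iii) As $\varphi_k\ge0$ on $[0,1]$, we have $|g_k/q_k|\le|xz|^ke^{|z|}$. So $E$ converges locally uniformly for $|xz|<1$. By (i), it lies in $\widehat I$, with coefficients
$$a=\sum_{k\ge2}a_k/q_k,\qquad b=\sum_{k\ge2}b_k/q_k,\qquad c=\sum_{k\ge2}c_k/q_k .$$
In these series the monomials listed in (i) have coefficients of modulus $1/q_k\ge(2k-2)!$. So all three diverge, and by (ii) there is no other presentation. ∎

In [ACHK], the series $g_k$ arises for $k\ge2$ as the remainder of $-yg_{k-1}+q_{k-1}x^{k-1}z^{k-2}h$ on division by $f,h,g_1,\dots,g_{k-1}$. This too can now be verified. Divide as in Theorem 1, using $h$ for every multiple of $yz$. By homogeneity, the remainder lies in $\widehat I\cap x^kz^k\mathbb C[[z]]$, so it equals $\lambda g_k$ for some $\lambda\in\mathbb C$, by (ii). The quotient belonging to $g_j$ is a scalar multiple of $x^{k-j}$. Comparing the coefficients of $g$ at $x=0$ gives $\lambda\,b_k(0,y)=-y\,b_{k-1}(0,y)$, so $\lambda=1$.

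## Outlook

The proof of Theorem 2 does not need the subrings to be nested. It remains valid when scopes are arbitrary sets of variables, if the minimum of two scopes is replaced by their intersection.

Condition (#) served only to make the $a_i$ polynomials. For an arbitrary monomial order, the same proof shows that the algorithm covers exactly the initial monomials of $\sum K[x_1,\dots,x_{s_i}]f_i$.

These need not exhaust the monomials of $\operatorname{in}(I)$. Take $f_1=xe^x$ and $f_2=x-y$ in $\mathbb C[[x,y]]$, both with full scope, and the lexicographic order with $x^j<y$ for all $j$. Then $y\in I$. If $pf_1+qf_2$ had initial monomial $y$ for polynomials $p,q$, we would have $p(x,0)e^x+q(x,0)=0$. Then $y$ would divide $p$ and $q$, and $pf_1+qf_2$ would have no linear term, a contradiction. So (#) cannot be dropped for this algorithm.
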